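\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\RCM}{\mathrm{RCM}}
\newcommand{\inj}{\operatorname{inj}}

\title{Universality classes of geometric random intersection graphs:\\ subgraphs, clustering and percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a geometric random intersection graph, two Poisson points are adjacent when they join a common spatially located group. We determine when this graph behaves like one with independent edges, and which limits it has. First, for every kernel and all intensities, the overdispersion of the degree controls the distance of every connected subgraph density from its value in the random connection model. Second, as the number of shared groups diverges, the graph has a local weak limit if and only if its mean degree per unit vertex intensity is regularly varying. The limits form a one-parameter family, running from the random geometric graph through power-law connection models to the Poisson tree, and clustering separates them. Third, the percolation probability lies between those of two explicit random connection models, which yields the asymptotics of the critical curve. Finally, we show that the limits on bounded windows, along arbitrary sequences of kernels, fall into four families. One of these is a new model.
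\end{abstract}

\noindent\textbf{Keywords:} geometric random intersection graphs; random connection model; universality; regular variation; clustering; continuum percolation.

\section{Introduction}

Two neighbours of a vertex may be adjacent because all three belong to one group, or because all three are close in space. The geometric random intersection graph (GRIG) of Deijfen and Michielan \cite{DM} contains both effects. Its vertices and groups are Poisson points of $\R^d$, memberships are drawn according to a kernel that decreases with distance, and every group becomes a clique. Resampling the edges independently, with the same marginals, gives a random connection model (RCM) that keeps the geometry and forgets the groups.

Bianchi, De Nicol\`o and Michielan \cite{BDM} recently asked which random graphs this construction can reproduce. They exhibited five limits on bounded windows and computed the associated clustering coefficients. In the saturated regime, where nearby vertices share many groups, their analysis of clustering requires a kernel of bounded support. They left open whether rapidly decaying and regularly varying kernels form distinct universality classes, what happens under joint scalings of the two intensities, and how general subgraph densities behave. We answer these three questions, and also treat the percolation threshold and the list of all limits on bounded windows.

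Our starting point is that one number measures the effect of the groups on all subgraph densities. Let $\Delta$ be the difference between the variance and the mean of the degree, divided by the squared mean. The normalized density of a connected graph on $k$ vertices exceeds its RCM value by at most $C_k\Delta(1+\Delta)^{k-3}$, and for the wedge the excess is exactly $\Delta$. The constant does not depend on the kernel, the intensities or the dimension.

We then classify the saturated limits, with no assumption on the tail of the kernel. A local weak limit exists precisely when the integral of the connection function varies regularly, and the index $\rho\in[0,1]$ determines it. Rapid decay gives $\rho=0$ and the random geometric graph. The class $\rho\in(0,1)$ consists exactly of the kernels that vary regularly with index $-d/\rho$. For $\rho=1$ the limit is a Poisson tree. Global and average local clustering have a common limit, which decreases strictly with $\rho$.

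Local convergence does not control the infinite component, so percolation needs another argument. If $\gamma$ is the mean group size, we prove that the percolation probability of the GRIG at vertex intensity $\lambda$ lies between those of the RCM at intensities $\lambda/(1+\gamma+\gamma^2/2)$ and $\lambda$. For $d\ge2$ and every kernel, the two critical intensities are therefore asymptotically equal under saturation. We identify the limiting critical mean degree for rapidly decaying kernels, for power laws, and throughout all but countably many of the classes.

Finally, we let the kernel itself vary arbitrarily. Every spatially local limit belongs to one of four families. Three of them extend the GRIG and the limits found in \cite{BDM}. In the fourth, vertices make rare visits to distant groups and become adjacent to their local members.

\paragraph{Relation to earlier work.}
We use the group-type decomposition and the formulas for clustering and degree variance from \cite{BDM}. Non-spatial intersection graphs are compared with Erd\H{o}s--R\'enyi graphs in \cite{FSS,Ryb,BBN}, and their subgraph probabilities are estimated in \cite{RS}. That covariances control the dependence among associated variables is an idea of Newman \cite{Newman}; here we need a version that can be integrated over space. The role of regular variation parallels Karlin's occupancy scheme \cite{Karlin}.

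The existence of a phase transition was proved for indicator kernels in \cite{IY} and for general kernels in \cite{DM}. For indicator kernels, Penrose \cite{PenroseAB} showed that the critical intensity tends to that of the random geometric graph. For general kernels of bounded support, this was proved in \cite{DM} when $d=2$ and left open when $d\ge3$; it is a special case of Theorem~\ref{thm:curve}. We know of no earlier asymptotics for unbounded support. Our upper bound on the percolation probability is in the spirit of Kuulasmaa's comparison \cite{Kuulasmaa}, and the device of comparing two partial derivatives comes from Aizenman and Grimmett \cite{AG}.

\paragraph{Organization of the paper.}
Section~\ref{sec:model} defines the model and proves the subgraph comparison, Theorem~\ref{thm:comparison}. Section~\ref{sec:classes} identifies the universality classes in Theorem~\ref{thm:classes} and their domains of attraction in Theorem~\ref{thm:domains}. Section~\ref{sec:perc} contains the percolation results, Theorems~\ref{thm:sandwich} and~\ref{thm:curve}. Section~\ref{sec:spatial} classifies spatially local limits in Theorem~\ref{thm:closure}. Section~\ref{sec:conclusion} lists what remains open.

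\section{GRIG model and subgraph comparison}\label{sec:model}

In this section we compare the subgraph densities of the GRIG with those of the RCM. We then deduce comparisons for clustering and for rooted neighbourhoods.

\subsection{The model}

Let $d\ge1$, let $B_r$ be the ball of radius $r$ about the origin, and put $\omega=|B_1|$. A \emph{kernel} is a radial, non-increasing function $h:\R^d\to[0,1]$ with $0<\|h\|_1<\infty$. We write $h(r)$ for its value at distance $r$ and call $\sup\{r:h(r)>0\}$ its \emph{support radius}. By the layer-cake formula, convolutions of nonnegative, radial, non-increasing functions are again radial and non-increasing.

Vertices and groups form independent Poisson processes $V$ and $U$ with intensities $\lambda$ and $\mu$. A vertex $v$ joins a group $u$ with probability $h(v-u)$, independently over all pairs. In the GRIG $G$, vertices with a common group are adjacent. We root $G$ by adding a vertex at the origin.

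For prescribed vertices at $x_1,\dots,x_n$, the \emph{type} of a group is the set of those that join it. By the marking theorem, groups of different types form independent Poisson processes; see \cite[Lemma~2.1]{BDM}. The mean number of groups containing a nonempty set $S\subseteq[n]$ is
\[
\Lambda(S):=\mu\int_{\R^d}\prod_{i\in S}h(z-x_i)\dd z .
\]
Set
\[
a:=\mu\,h*h,\qquad p:=1-\ee^{-a},\qquad m:=\int_{\R^d}p,\qquad P(x):=p(m^{1/d}x).
\]
Thus $p$ is the connection function, and its \emph{profile} $P$ has integral one. The mean degree is $D=\lambda m$, the mean group size is $\gamma=\lambda\|h\|_1$, and a vertex joins $\kappa_1=\mu\|h\|_1$ groups on average. We denote by $\RCM(\lambda,\varphi)$ the graph on a Poisson process of intensity $\lambda$ with independent edges of probabilities $\varphi(x-y)$.

Given the set $U_0$ of groups joined by the root, its degree is Poisson with mean $\lambda M$, where
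\[
M:=\int_{\R^d}\Bigl(1-\prod_{u\in U_0}(1-h(x-u))\Bigr)\dd x,\qquad \E M=m .
\]
The \emph{overdispersion} is
\[
\Delta:=\frac{\operatorname{Var}(M)}{m^2}=\frac{\operatorname{Var}(\deg 0)-D}{D^2}.
\]

\begin{lemma}[Edge covariances]\label{lem:cov}
The edge indicators of two distinct pairs $e,e'$ of prescribed vertices have covariance
\[
c(e,e')=\ee^{-\Lambda(e)-\Lambda(e')}\bigl(\ee^{\Lambda(e\cup e')}-1\bigr).
\]
Integrate it over the positions of $e\cup e'$, with one vertex fixed at the origin. The result equals $\Delta m^2$ if $e\cap e'\neq\varnothing$, and is at most $\|h\|_1\Delta m^2$ otherwise. Moreover,
\begin{equation}\label{eq:Delta}
\max\Bigl\{\ee^{-\kappa_1},\frac{\|h\|_1}{m}-1\Bigr\}\le\Delta\le\frac{\|h\|_1}{m^2}\int a\ee^{-a}\le\frac{\|h\|_1}{m}.
\end{equation}
\end{lemma}

\begin{proof}
Both edges are absent with probability $\ee^{-\Lambda(e)-\Lambda(e')+\Lambda(e\cup e')}$, which gives the covariance. For intersecting pairs, its integral is $\operatorname{Var}(M)$ by \cite[Proposition~3.7]{BDM}.

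For $\mathbf z\in(\R^d)^n$, put $\Pi(\mathbf z)=\prod_ih(z_i)$ and $\Xi(\mathbf z)=\int\ee^{-a(y)}\Pi(\mathbf z-y)\dd y$, where $y$ is subtracted from every coordinate. Expanding $\ee^{\Lambda(e\cup e')}-1$ for intersecting pairs gives
\[
\Delta m^2=\sum_{n\ge1}\frac{\mu^n}{n!}\int\Pi(\mathbf z)\,\Xi(\mathbf z)^2\dd\mathbf z .
\]
For the disjoint pairs $\{0,y\}$ and $\{x,x+y'\}$, the same expansion gives
\[
\sum_{n\ge1}\frac{\mu^n}{n!}\iint\Pi(\mathbf z)\Pi(\mathbf z-x)\,\Xi(\mathbf z)\Xi(\mathbf z-x)\dd\mathbf z\dd x .
\]
Bound the product of the two factors $\Xi$ by the mean of their squares. The two resulting terms are equal by a change of variables. Since $\int\Pi(\mathbf z-x)\dd x\le\|h\|_1$, the claimed bound follows.

For \eqref{eq:Delta}, note that $\Delta\ge\Prob(M=0)=\ee^{-\kappa_1}$. Also $M\ge\|h\|_1$ whenever $M>0$, so $\E M^2\ge\|h\|_1m$. Finally, let $\Lambda$ be the mean number of groups containing vertices at $0,x,y$. Since $\Lambda\le a(y)$, the covariance of the pairs $\{0,x\}$ and $\{0,y\}$ is at most $\ee^{-a(x)}\Lambda$. Now use $\int\Lambda\dd y=\|h\|_1a(x)$ and $a\ee^{-a}\le p$.
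\end{proof}

\subsection{Subgraph densities}

For a connected graph $H$ on $[k]$, set $x_1=0$ and define
\begin{align*}
\tau_H&:=m^{1-k}\int\Prob(H\subseteq G[x_1,\dots,x_k])\dd x_2\cdots\dd x_k,\\
J_H(\varphi)&:=\int\prod_{ij\in E(H)}\varphi(x_i-x_j)\dd x_2\cdots\dd x_k .
\end{align*}
By \cite[Theorem~2.3]{BDM}, the number of labelled copies of $H$ per vertex in a growing box tends almost surely to $D^{k-1}\tau_H$. The counterpart of $\tau_H$ in $\RCM(\lambda,p)$ is $J_H(P)$. Integration along a spanning tree shows that $J_H(P)\le1$, with equality for trees.

\begin{theorem}[The wedge controls all subgraphs]\label{thm:comparison}
For each $k\ge3$ there is a constant $C_k$, depending only on $k$, such that for every GRIG and every connected graph $H$ on $k$ vertices,
\[
0\le\tau_H-J_H(P)\le C_k\,\Delta(1+\Delta)^{k-3}.
\]
For the wedge $K_{1,2}$, the difference equals $\Delta$. Hence, along any sequence of GRIGs, all these differences vanish if and only if $\Delta\to0$.
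\end{theorem}

\begin{proof}
The lower bound is Harris' inequality for the independent type counts. The identity for the wedge is contained in Lemma~\ref{lem:cov}.

For the upper bound, we first show how to remove a leaf. Fix fewer than $k$ vertices, one of them at $u$, and let $\mathcal E$ be an event determined by which types are present among them. For a further vertex at $x$, we claim that
\begin{equation}\label{eq:leaf}
\int\Prob(\mathcal E,\ x\sim u)\dd x\le\beta\,\Prob(\mathcal E),\qquad\beta:=m+2^k\|h\|_1 .
\end{equation}
The left side is $\E[M_u\1_{\mathcal E}]$, where $M_u$ is defined like $M$ from the groups joined by $u$. Condition on the family of types present. The process of each nonempty type is then either empty or a finite Poisson process conditioned to be nonempty. In both cases it can be coupled inside an unconditioned copy with one extra point. The variable $M_u$ is increasing, and one extra group raises it by at most $\|h\|_1$. Its conditional mean is therefore at most $\beta$, which proves \eqref{eq:leaf}.

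Order the edges of $H$ as $e_1,\dots,e_q$. Write $I_j$ for their indicators, $p_j=\E I_j$, and $F_i=\prod_{j<i}I_j$. Then
\begin{equation}\label{eq:telescope}
\E\prod_jI_j-\prod_jp_j=\sum_i\operatorname{Cov}(F_i,I_i)\prod_{j>i}p_j .
\end{equation}
Let $F_i'$ be the value of $F_i$ after all groups containing $e_i$ are deleted. As $\E[F_i(1-I_i)]=\ee^{-\Lambda(e_i)}\E F_i'$, we have
\[
\operatorname{Cov}(F_i,I_i)=\ee^{-\Lambda(e_i)}\,\E[F_i-F_i']\le\ee^{-\Lambda(e_i)}\sum_{l<i}\E[F_i\1_{A_{il}}].
\]
Here $A_{il}$ is the event that $e_l$ is present and every group containing $e_l$ also contains $e_i$. With $Z=e_i\cup e_l$, its probability is $\ee^{-\Lambda(e_l)+\Lambda(Z)}(1-\ee^{-\Lambda(Z)})$, so
\[
\ee^{-\Lambda(e_i)}\Prob(A_{il})=c(e_i,e_l).
\]

Fix $l<i$, and use translation invariance to place a vertex of $Z$ at the origin. Choose a spanning forest of $H$ with exactly one vertex of $Z$ in each component. It contains neither $e_i$ nor $e_l$. In $\E[F_i\1_{A_{il}}]\prod_{j>i}p_j$, replace by one all factors $I_j$ and $p_j$ of edges outside the forest. Then integrate out the vertices outside $Z$, one leaf at a time. A factor $p_j$ contributes $m\le\beta$, and a factor $I_j$ contributes at most $\beta$ by \eqref{eq:leaf}. By Lemma~\ref{lem:cov}, the contribution of $(i,l)$ to the integral of \eqref{eq:telescope} is at most
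\[
\beta^{k-|Z|}\int c(e_i,e_l)\le\beta^{k-3}\Delta m^2 .
\]
There are fewer than $k^4$ such pairs, and $\beta\le(1+2^k)(1+\Delta)m$ by \eqref{eq:Delta}.
\end{proof}

\subsection{Clustering and rooted neighbourhoods}

Write $\triangle=K_3$. Let $C_{\rm glob}$ be the proportion of wedges that are closed. Let $C_{\rm loc}(\lambda)$ be the mean proportion of adjacent pairs among the neighbours of the root, given that it has at least two. It is shown in \cite[Corollary~3.3, Lemma~3.4 and Theorem~3.5]{BDM} that these are the almost sure limits of the empirical coefficients, and that
\begin{equation}\label{eq:clustering}
C_{\rm glob}=\frac{\tau_\triangle}{\tau_{K_{1,2}}},\qquad C_{\rm loc}(\lambda)=\frac{\E[Qw(\lambda M)]}{\E[w(\lambda M)]}.
\end{equation}
Here $w(s)=1-(1+s)\ee^{-s}$, and $Q\in[0,1]$ satisfies
\[
QM^2=\iint\Prob(0,x,y\text{ form a triangle}\mid U_0)\dd x\dd y .
\]

\begin{corollary}[Clustering]\label{cor:clustering}
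There is an absolute constant $C$ such that every GRIG satisfies
\[
|C_{\rm glob}-J_\triangle(P)|\le C\Delta,\qquad\sup_{\lambda>0}|C_{\rm loc}(\lambda)-J_\triangle(P)|\le C\sqrt\Delta .
\]
\end{corollary}

\begin{proof}
All coefficients lie in $[0,1]$, so we may assume that $\Delta$ is small. The first bound follows from Theorem~\ref{thm:comparison}.

Put $c=J_\triangle(P)$, $X=M/m$ and $Y=QX^2$, and let $H$ consist of two triangles sharing one vertex. Harris' inequality, applied conditionally on $U_0$, gives $\E Y^2\le\tau_H=c^2+O(\Delta)$. Since $\E Y=\tau_\triangle\ge c$, we obtain $\E(Y-c)^2=O(\Delta)$. Also $\E|X^2-1|=O(\sqrt\Delta)$.

The function $w$ increases, while $w(s)/s^2=\int_0^1u\ee^{-su}\dd u$ decreases. Hence $w(\lambda M)/w(\lambda m)$ lies between $\min\{1,X^2\}$ and $\max\{1,X^2\}$. By \eqref{eq:clustering},
\[
|C_{\rm loc}(\lambda)-c|\le\frac{\E[|Q-c|\max\{1,X^2\}]}{\E\min\{1,X^2\}}\le\frac{\E|Y-c|+2\E|X^2-1|}{1-\E|X^2-1|}=O(\sqrt\Delta).\qedhere
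\]
\end{proof}

Rooted graphs converge \emph{locally weakly} \cite{BS} if, for every $r$, the ball of graph radius $r$ about the root converges in law to that of a locally finite rooted graph. The \emph{Poisson tree} of mean $D$ is the Galton--Watson tree with Poisson$(D)$ offspring.

\begin{lemma}[Densities and local weak limits]\label{lem:local}
Let $G_n$ be GRIGs with profiles $P_n$, with $\Delta_n\to0$ and with $D_n\to D\in(0,\infty)$.
\begin{enumerate}
\item[(a)] If $G_n$ converges locally weakly, then every $\tau_H$ converges.
\item[(b)] If $P_n\to\varphi$ in $L^1$, then $\tau_H\to J_H(\varphi)$ and $G_n$ converges locally weakly to $\RCM(D,\varphi)$.
\item[(c)] If $\|P_n\|_2\to0$, then $\tau_H\to\1_{\{H\text{ is a tree}\}}$ and $G_n$ converges locally weakly to the Poisson tree of mean $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a connected rooted graph $H$ on $k$ vertices, let $\inj(H)$ count its root-preserving injective homomorphisms. In $G_n$, the Mecke formula \cite{LP} gives $\E\inj(H)=D_n^{k-1}\tau_H$, which is bounded by Theorem~\ref{thm:comparison}. The square of $\inj(H)$ is a finite sum of such counts. Thus $\inj(H)$ is uniformly integrable, and (a) follows.

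In (b), change one edge factor at a time and integrate along a spanning tree containing that edge. This gives $|J_H(P_n)-J_H(\varphi)|\le|E(H)|\,\|P_n-\varphi\|_1$. In (c), if $H$ contains a cycle of length $\ell$, then $J_H(P_n)\le P_n^{*\ell}(0)\le\|P_n\|_2^2$. In both cases, $\E\inj(H)$ therefore tends to its value in the proposed limit, which is at most $D^{k-1}$.

Fix $r\ge1$ and a rooted graph $F$ with $k$ vertices, all within distance $r$ of the root. For an induced embedding $\iota$ of $F$, let $X_\iota$ count the vertices outside its image that are adjacent to the image of a vertex at depth less than $r$. Then
\[
|\operatorname{Aut}(F)|\,\Prob(\text{the $r$-ball is isomorphic to }F)=\E\sum_\iota\1_{\{X_\iota=0\}}.
\]
By the Bonferroni inequalities, this lies between consecutive partial sums of $\sum_j(-1)^jS_j$, where $S_j=\E\sum_\iota\binom{X_\iota}{j}$. By inclusion--exclusion, each $S_j$ is a finite linear combination of the quantities $\E\inj(H)$ with $H$ connected, so it converges. In the limit graph, $S_j\le D^{k-1}(kD)^j/j!$, which vanishes as $j\to\infty$. The probabilities therefore converge.
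\end{proof}

\section{Universality classes}\label{sec:classes}

We now fix a reference kernel and determine the limits of the GRIG at the scale of a neighbourhood. The results of Section~\ref{sec:model} reduce the saturated regime to a question about profiles.

\subsection{Scaling of the membership kernel}

As in \cite{BDM}, let $h=\theta g(\cdot/r)$, where $g$ is a fixed kernel, $\theta\in(0,1]$ and $r>0$. Rescaling space absorbs $r$ into the intensities \cite[Lemma~4.3]{BDM}, so we take $r=1$. Put
\[
f:=g*g,\qquad t:=\mu\theta^2,\qquad p_t:=1-\ee^{-tf},\qquad m(t):=\int p_t,
\]
and let $P_t$ be the profile of $p_t$. Note that $\kappa_1=t\|g\|_1/\theta$. \emph{Saturation} means $t\to\infty$.

\begin{proposition}[When groups become invisible]\label{prop:Delta}
For a fixed reference kernel, $\Delta\to0$ if and only if $\kappa_1\to\infty$. In particular, $\Delta\to0$ as $t\to\infty$, uniformly in $\theta$.
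\end{proposition}

\begin{proof}
We use \eqref{eq:Delta}. Necessity follows from $\Delta\ge\ee^{-\kappa_1}$. For sufficiency, pass to a subsequence along which $t$ is bounded or diverges. In the first case, $\Delta\le\|g\|_1^2\,t/(\kappa_1m(t))\to0$, since $t/m(t)$ is non-decreasing. In the second, if $g$ has unbounded support, then $m(t)\to\infty$ and $\Delta\le\|g\|_1/m(t)$. If it has bounded support, then $\int tf\ee^{-tf}\to0$ by dominated convergence.
\end{proof}

\subsection{Limiting models}

Define $\varphi_0(x)=\1_{\{\omega|x|^d\le1\}}$, $\varphi_1=0$ and
\[
\varphi_\rho(x):=1-\exp\Bigl\{-\bigl(\Gamma(1-\rho)\,\omega|x|^d\bigr)^{-1/\rho}\Bigr\},\qquad0<\rho<1 .
\]
Since $\int_0^\infty(1-\ee^{-v^{-1/\rho}})\dd v=\Gamma(1-\rho)$, we have
\begin{equation}\label{eq:stable}
\int\bigl(1-(1-\varphi_\rho)^s\bigr)=s^\rho\qquad(s>0,\ 0\le\rho<1).
\end{equation}
Let $G_\rho(D)=\RCM(D,\varphi_\rho)$ for $\rho<1$, and let $G_1(D)$ be the Poisson tree of mean $D$. These graphs have mean degree $D$ and clustering coefficient $C(\rho):=J_\triangle(\varphi_\rho)$. In particular, $G_0(D)$ is the random geometric graph, and $C(0)$ is its clustering coefficient $C_{\rm RGG}$.

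Let $\mathcal P$ be the set of radial, non-increasing functions $\varphi:\R^d\to[0,1]$ with $\int\varphi\le1$, identified up to null sets. All of them are bounded by $\min\{1,(\omega|x|^d)^{-1}\}$. By Helly's theorem and dominated convergence, every sequence in $\mathcal P$ has a subsequence that converges almost everywhere and in $L^q$ for all $1<q<\infty$. Thus $\mathcal P$ is compact in $L^2$, and we give it this topology.

\begin{lemma}[Profiles]\label{lem:profiles}
Let $\varphi,\varphi'\in\mathcal P$.
\begin{enumerate}
\item[(a)] The functionals $J_H$, for $H=K_{2,j}$ with $j\ge2$ and $H=K_{1,1,j}$ with $j\ge1$, are continuous on $\mathcal P$. If they all agree at $\varphi$ and $\varphi'$, then $\varphi=\varphi'$.
\item[(b)] Suppose that $\varphi\ge\varphi'$ on some ball $B_{r_0}$, that $\varphi\le\varphi'$ outside it, and that $\int\varphi\ge\int\varphi'$. If $\varphi\neq\varphi'$, then $J_\triangle(\varphi)>J_\triangle(\varphi')$.
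\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $\varphi\ne0$ has support radius $R\le\infty$, then $\psi=\varphi*\varphi$ is strictly decreasing on $(0,2R)$. Write $\varphi=\int\1_{B_s}\sigma(\mathrm ds)$, so that
\[
\psi(x)=\iint|B_s\cap(x+B_{s'})|\,\sigma(\mathrm ds)\sigma(\mathrm ds').
\]
Given $0<r<r'<2R$, take a point $s_0>r'/2$ of the support of $\sigma$. For $s,s'$ near $s_0$, we have $|s-s'|<r<r'<s+s'$, so the intersection is strictly smaller at distance $r'$ than at distance $r$. For all other $s,s'$ it is no larger.

(a) The functionals are $\int\psi^j$ and $\int\varphi\psi^j$. Convergence of $\varphi$ in $L^2$ implies uniform convergence of $\psi\in\mathcal P$, so continuity follows by dominated convergence. The first family gives all moments of the image of the finite measure $\psi^2\dd x$ under $\psi$. It therefore determines the volumes of the level sets of $\psi$, and hence $\psi$ itself. The second family then determines the image of $\varphi\psi^2\dd x$ under $\psi$. As $\psi$ is injective in the radius where it is positive, and $\varphi$ vanishes elsewhere, this determines $\varphi$.

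(b) With $\Psi=\varphi*\varphi+\varphi*\varphi'+\varphi'*\varphi'$, we have
\[
J_\triangle(\varphi)-J_\triangle(\varphi')=\int(\varphi-\varphi')\bigl(\Psi-\Psi(r_0)\bigr)+\Psi(r_0)\int(\varphi-\varphi').
\]
The last term is nonnegative. The first integrand is positive almost everywhere on $\{\varphi\ne\varphi'\}$, by the strict monotonicity just proved.
\end{proof}

\subsection{Classification under saturation}

A positive function $m$ is \emph{regularly varying} with index $\rho$ if $m(st)/m(t)\to s^\rho$ as $t\to\infty$, for every $s>0$. For monotone $m$, it suffices that these ratios have positive finite limits \cite[Section~1.4]{BGT}.

\begin{theorem}[Universality classes]\label{thm:classes}
Let $g$ be any kernel. For each real $t\ge1$, choose $\theta_t\in(0,1]$ and $\lambda_t>0$, in such a way that $\lambda_tm(t)\to D\in(0,\infty)$. For the corresponding GRIGs, as $t\to\infty$, the following are equivalent.
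\begin{enumerate}
\item[(i)] The graphs converge locally weakly.
\item[(ii)] The density $\tau_H$ converges for every connected graph $H$.
\item[(iii)] The function $m$ is regularly varying.
\end{enumerate}
In this case the index $\rho$ lies in $[0,1]$, the limit is $G_\rho(D)$, and every $\tau_H$ tends to its value in $G_\rho(D)$. Moreover,
\[
C_{\rm glob}\longrightarrow C(\rho),\qquad\sup_{\lambda>0}|C_{\rm loc}(\lambda)-C(\rho)|\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Delta}, $\Delta\to0$. Lemma~\ref{lem:local}(a) then shows that (i) implies (ii).

For $s>0$, put $E_s(u)=su-1+(1-u)^s$. This function is continuous on $[0,1]$ and is $O(u^2)$, so $\varphi\mapsto\int E_s(\varphi)$ is continuous on $\mathcal P$. Since $1-p_{st}=(1-p_t)^s$,
\begin{equation}\label{eq:ratio}
\frac{m(st)}{m(t)}=s-\int E_s(P_t).
\end{equation}

Assume (ii). By Theorem~\ref{thm:comparison}, every $J_H(P_t)$ converges. By Lemma~\ref{lem:profiles}(a) and compactness, $P_t$ converges in $\mathcal P$. Hence the ratios \eqref{eq:ratio} converge. They lie between $1$ and $s$, because $m$ is increasing and concave with $m(0)=0$. This gives (iii), with $\rho\in[0,1]$.

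Assume (iii), and let $\varphi$ be a limit point of $P_t$. By \eqref{eq:ratio}, $\int E_j(\varphi)=j-j^\rho$ for all integers $j\ge2$. The function $\varphi_\rho$ satisfies the same equations, by \eqref{eq:stable} if $\rho<1$ and trivially if $\rho=1$. Each $E_j$ is a polynomial of degree $j$ with no constant or linear term. Hence $\int\varphi^j=\int\varphi_\rho^j$ for all $j\ge2$. As in Lemma~\ref{lem:profiles}(a), these moments determine an element of $\mathcal P$, so
\begin{equation}\label{eq:profile-limit}
P_t\longrightarrow\varphi_\rho\quad\text{in }L^2 .
\end{equation}
If $\rho<1$, then $\int\varphi_\rho=1$, and Scheff\'e's lemma gives convergence in $L^1$. Parts (b) and (c) of Lemma~\ref{lem:local} now yield (i) and identify the limits. The statements about clustering follow from Corollary~\ref{cor:clustering}.
\end{proof}

We say that $g$ belongs to \emph{class $\rho$} if $m$ is regularly varying with index $\rho$. The next result reads the class from the tail of $g$.

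\begin{theorem}[Domains of attraction]\label{thm:domains}
Let $g$ be a kernel.
\begin{enumerate}
\item[(a)] If $g$ has bounded support, or if $g(cr)/g(r)\to0$ as $r\to\infty$ for every $c>1$, then $g$ belongs to class $0$.
\item[(b)] For $0<\rho<1$, the kernel $g$ belongs to class $\rho$ if and only if it is regularly varying with index $-d/\rho$.
\item[(c)] If $g$ is regularly varying with index $-d$, then it belongs to class $1$.
\item[(d)] The function $C(\rho)$ is continuous and strictly decreasing, from $C_{\rm RGG}$ to $0$. Under saturation, $C_{\rm glob}\to C_{\rm RGG}$ if and only if $g$ belongs to class $0$, and $C_{\rm glob}\to0$ if and only if it belongs to class $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For bounded support, $m$ has a finite limit and so $\rho=0$. In proving (a)--(c), we may therefore assume that the support is unbounded, so that $m(t)\to\infty$.

Suppose that $f(cr)/f(r)\to c^{-\alpha}$ for all $c>1$, where $\alpha\in[d,\infty]$, and fix $s>1$. If $c^\alpha>s$, then $sf(cx)\le f(x)$ outside a ball. Hence
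\[
m(st)=c^d\int\bigl(1-\ee^{-stf(cx)}\bigr)\dd x\le c^dm(t)+O(1).
\]
If $c^\alpha<s$, then similarly $m(st)\ge c^dm(t)-O(1)$. Together with $m(st)\ge m(t)$, this shows that $g$ belongs to class $d/\alpha$.

Part (a) now follows from
\[
f(cx)=c^d\int g(cz)g(c(x-z))\dd z\le c^df(x)\sup_{r\ge|x|/2}\frac{g(cr)}{g(r)}.
\]
Next, write $f(x)=2\int_{|z|\le|x-z|}g(z)g(x-z)\dd z$ and $A_L=\int_{B_L}g$. For $r>2L$,
\begin{equation}\label{eq:convolution}
2A_Lg(r+L)\le f(r)\le2A_Lg(r-L)+2(\|g\|_1-A_L)\,g(r/2).
\end{equation}
If $g$ is regularly varying, letting $r\to\infty$ and then $L\to\infty$ gives $f\sim2\|g\|_1g$. This proves (c) and one direction of (b).

Conversely, let $g$ belong to class $\rho\in(0,1)$. The functions in \eqref{eq:profile-limit} are monotone and the limit is continuous, so the convergence is pointwise away from the origin. Thus $tf(m(t)^{1/d}x)$ tends to a positive multiple of $|x|^{-d/\rho}$. As $m$ increases continuously to infinity, $f$ is regularly varying with index $-d/\rho$. The left inequality in \eqref{eq:convolution} gives $\limsup g/f\le1/(2\|g\|_1)$, and in particular $g(r/2)=O(f(r))$. The right inequality then gives the matching lower bound. So $g$ is regularly varying with the same index.

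For (d), the map $\rho\mapsto\varphi_\rho$ is continuous from $[0,1]$ to $\mathcal P$, by pointwise convergence. For $\rho<\rho'$, the pair $\varphi_\rho,\varphi_{\rho'}$ satisfies the hypotheses of Lemma~\ref{lem:profiles}(b), since two distinct powers cross only once. This proves the first assertion. The same lemma shows that $\varphi_0$ is the unique maximizer of $J_\triangle$ on $\mathcal P$, and clearly $0$ is its only zero. By Corollary~\ref{cor:clustering} and compactness, $C_{\rm glob}\to C_{\rm RGG}$ forces $P_t\to\varphi_0$, and $C_{\rm glob}\to0$ forces $P_t\to0$. Then \eqref{eq:ratio} gives $\rho=0$ and $\rho=1$, respectively. The converses are part of Theorem~\ref{thm:classes}.
\end{proof}

\begin{remark}[Examples]
Gaussian, exponential and stretched exponential kernels all belong to class $0$. Some kernels have no limit. For $\alpha>d$, take $g(r)=2^{-\alpha\lceil\log_2(1+r)\rceil}$. By \eqref{eq:convolution}, $m(t)\asymp t^{d/\alpha}$, so the only possible class is $d/\alpha$. Part (b) excludes it, because $g$ is not regularly varying.
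\end{remark}

\subsection{Joint scalings}

We complete the picture by letting all parameters vary, with a convergent mean degree.

\begin{corollary}[Joint scalings]\label{cor:joint}
Fix $g$, and consider a sequence of GRIGs with $\lambda m\to D\in(0,\infty)$, $t\to t_0\in[0,\infty]$ and $\kappa_1\to\kappa\in[0,\infty]$. Its local weak limit is given by Table~\ref{tab:joint}.
\end{corollary}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
$\kappa$ & $t_0$ & Local weak limit\\
\midrule
$0$ & $0$ & isolated root\\
$(0,\infty)$ & $0$ & tree of cliques\\
$(0,\infty)$ & $(0,\infty)$ & GRIG with the limiting parameters\\
$\infty$ & $0$ & Poisson tree of mean $D$\\
$\infty$ & $(0,\infty)$ & $\RCM(D,P_{t_0})$\\
$\infty$ & $\infty$ & $G_\rho(D)$, if $g$ belongs to class $\rho$\\
\bottomrule
\end{tabular}
\caption{Limits under joint scalings. No other pairs occur, since $t\|g\|_1\le\kappa_1$. In the tree of cliques, each vertex joins Poisson$(\kappa)$ new groups and each group has Poisson$(D/\kappa)$ new members.}
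\label{tab:joint}
\end{table}

\begin{proof}
In the first row, the root joins no group with probability $\ee^{-\kappa_1}\to1$.

In the second, $\theta\to0$ and $m\sim t\|g\|_1^2$, so $\gamma\to D/\kappa$. Explore the bipartite membership graph from the root. After $N$ points have been explored, the next has a Poisson number of new neighbours. The mean lies between $(1-\theta)^N$ and $1$ times $\kappa_1$ or $\gamma$, according to whether the point is a vertex or a group. Each untested link between discovered points is present with probability at most $\theta$. The exploration thus converges to the stated two-type branching process.

In the third row, $\lambda$, $\mu$ and $\theta$ have positive limits. In the monotone coupling, all membership graphs lie in one locally finite graph, and almost surely each point and link eventually has its limiting status.

The last three rows follow from Proposition~\ref{prop:Delta} and Lemma~\ref{lem:local}. Indeed, $P_t\le tf(0)\to0$ if $t_0=0$, $P_t\to P_{t_0}$ in $L^1$ if $0<t_0<\infty$, and \eqref{eq:profile-limit} applies if $t_0=\infty$.
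\end{proof}

\section{Percolation}\label{sec:perc}

We next compare the infinite components of the two models. Let $\Theta$ and $\Theta_\RCM(\lambda,\varphi)$ be the probabilities that the root lies in an infinite component of the GRIG and of $\RCM(\lambda,\varphi)$. Let $\lambda_c^G$ and $\lambda_c(\varphi)$ be the corresponding critical vertex intensities. Rescaling space gives $\lambda_c(\varphi(u\,\cdot))=u^d\lambda_c(\varphi)$.

On any locally finite graph, site percolation with parameter $q$ and an open root is at most as likely to connect the root to infinity as bond percolation with parameter $q$ \cite{Hammersley}. Applied to $\RCM(\lambda,\varphi)$, this gives, for $0<q\le1$,
\begin{equation}\label{eq:site-bond}
\varphi'\ge q\varphi\quad\Longrightarrow\quad\Theta_\RCM(q\lambda,\varphi)\le\Theta_\RCM(\lambda,\varphi')\quad\text{and}\quad\lambda_c(\varphi')\le\lambda_c(\varphi)/q .
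\end{equation}

\subsection{A two-sided comparison}

\begin{theorem}[Percolation comparison]\label{thm:sandwich}
For every GRIG in every dimension, with $K=1+\gamma+\gamma^2/2$,
\[
\Theta_\RCM(\lambda/K,\,p)\le\Theta_\RCM\bigl(\lambda,\,1-\ee^{-a/K}\bigr)\le\Theta\le\Theta_\RCM(\lambda,\,p).
\]
In particular, $\lambda_c^G\ge\lambda_c(p)$. If $\gamma_0:=\lambda_c(p)\|h\|_1\le1/4$, then also $\lambda_c^G\le(1+2\gamma_0)\lambda_c(p)$.
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:site-bond}, because $1-\ee^{-a/K}\ge p/K$. For the other two, we interpolate between groups and independent edges.

Fix $L<L'$, and let $X=(V\cap B_{L'})\cup\{0\}$ and $T=X\setminus B_L$. For $s,u\ge0$, form a graph on $X$ from groups of intensity $s\mu$, and add independent edges with probabilities $1-\ee^{-ua(x-y)}$. Let $\Phi(s,u)$ be the probability that the root is connected to $T$. We claim that
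\begin{equation}\label{eq:differential}
\partial_s\Phi\le\partial_u\Phi\le K\,\partial_s\Phi .
\end{equation}

Let $A$ be the component of the root and $B$ the union of the components meeting $T$. For $z\in\R^d$, let $S_z$ be a test group that contains each $x\in X$ independently with probability $h(x-z)$. It is not part of the graph. Let $\mathcal E_z$ be the event that $A\cap B=\varnothing$ and that $S_z$ meets both $A$ and $B$.

Given $X$, the graph is determined by finitely many independent Poisson counts, one for each type and one for each pair. The derivative in the mean of a count is the probability that one more arrival creates the connection. These derivatives are continuous, and the total rate of the relevant counts is $O(|X|^2)$, so we may differentiate under the expectation. Since $a(x-y)=\mu\int h(x-z)h(y-z)\dd z$, we obtain
\[
\partial_s\Phi=\mu\int\Prob(\mathcal E_z)\dd z,\qquad
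\partial_u\Phi=\mu\int\E\bigl[|S_z\cap A|\,|S_z\cap B|\,\1_{\mathcal E_z}\bigr]\dd z .
\]
The left inequality in \eqref{eq:differential} is immediate.

For the right one, write $\mathcal E_z^{Y}$ for the event $\mathcal E_z$ evaluated after deleting a set $Y$ of non-root vertices. On $\mathcal E_z$, choose a member $x_*$ of $S_z$ closest to the root and a member $y_*$ closest to $T$, in graph distance. If the root belongs to $S_z$, it is $x_*$. Shortest paths from $x_*$ to the root and from $y_*$ to $T$ contain no other member of $S_z$. Deleting vertices cannot connect the root to $T$. Hence $\mathcal E_z^Y$ holds for every $Y\subseteq S_z\setminus\{x_*,y_*\}$. The identity $ij=1+(i-1)+(j-1)+(i-1)(j-1)$ now gives
\[
|S_z\cap A|\,|S_z\cap B|\,\1_{\mathcal E_z}\le\sum_{Y\subseteq S_z\setminus\{0\},\ |Y|\le2}\1_{\mathcal E_z^Y}.
\]
Given $X$, the graph and test group on $X\setminus Y$ follow the same model on that smaller set, independently of the event $Y\subseteq S_z$. By the multivariate Mecke formula, the terms with $|Y|=n$ have total expectation
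\[
\frac1{n!}\Bigl(\lambda\int_{B_{L'}}h(x-z)\dd x\Bigr)^n\Prob(\mathcal E_z)\le\frac{\gamma^n}{n!}\Prob(\mathcal E_z).
\]
Summing over $n=0,1,2$ proves \eqref{eq:differential}.

Integrating along the segments from $(1,0)$ to $(0,1/K)$ and to $(0,1)$ yields
\[
\Phi(0,1/K)\le\Phi(1,0)\le\Phi(0,1).
\]
Letting $L'\to\infty$ and then $L\to\infty$ gives the comparison. Finally, let $\gamma_0\le1/4$ and $\lambda=(1+2\gamma_0)\lambda_c(p)$. Then $\gamma\le3\gamma_0/2$ and $K<1+2\gamma_0$. Thus $\lambda/K>\lambda_c(p)$, and $\Theta>0$.
\end{proof}

\subsection{The critical curve under saturation}

We return to $h=\theta g$. For the random geometric graph in $d\ge2$, we use the classical facts that $0<\lambda_c(\varphi_0)<\infty$ and that the mean cluster size is finite below $\lambda_c(\varphi_0)$ \cite[Chapters~3 and~6]{MR}.

\begin{theorem}[Critical curve]\label{thm:curve}
Let $d\ge2$ and let $g$ be any kernel. As $t\to\infty$, uniformly in $\theta\in(0,1]$,
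\[
\lambda_c^G/\lambda_c(p_t)\longrightarrow1 .
\]
Moreover, if $g$ belongs to class $\rho$, then the critical mean degree $\lambda_c^G\,m(t)$ tends to $\lambda_c(\varphi_\rho)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\rho=0$;
\item[(b)] $0<\rho<1$ and $g(r)\sim cr^{-d/\rho}$ for some $c>0$;
\item[(c)] $0<\rho<1$ and $\rho$ lies outside a countable set depending only on $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $g$ has support radius $R<\infty$, and put $\lambda_*=\lambda_c(\1_{B_{2R}})$. Then $\lambda_*\le\lambda_c(p_t)\le\lambda_c^G$. Fix $\lambda>\lambda_*$, and choose $\delta>0$ with $(1-\delta)^{d+1}\lambda>\lambda_*$. The constant $K$ is bounded, since $\gamma\le\lambda\|g\|_1$. Hence, for large $t$,
\[
1-\ee^{-tf/K}\ge(1-\delta)\1_{B_{2R(1-\delta)}} .
\]
By \eqref{eq:site-bond} and Theorem~\ref{thm:sandwich}, $\Theta>0$. So both thresholds tend to $\lambda_*$. As $m(t)\to|B_{2R}|$, both claims hold in this case.

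If the support is unbounded, then for every $L$ we eventually have $p_t\ge\frac12\1_{B_L}$. Thus $\lambda_c(p_t)\to0$, and Theorem~\ref{thm:sandwich} shows that the ratio tends to one. It remains to find the limit of $m(t)\lambda_c(p_t)=\lambda_c(P_t)$.

(a) By \eqref{eq:profile-limit} and monotonicity, for each $\delta>0$ we eventually have $P_t(x)\ge(1-\delta)\varphi_0(x/(1-\delta))$. Hence $\limsup\lambda_c(P_t)\le\lambda_c(\varphi_0)$.

Conversely, fix $\lambda<\lambda_c(\varphi_0)$ and let $\chi<\infty$ be the mean cluster size of $\RCM(\lambda,\varphi_0)$. We have $P_t\le\varphi_0+\psi_t$, where $\psi_t=P_t(1-\varphi_0)$ has integral tending to zero. In $\RCM(\lambda,\varphi_0+\psi_t)$, call the edges from $\varphi_0$ short and the others long. Explore the short-edge cluster of the root, then its new neighbours along long edges, then their short-edge clusters among undiscovered vertices, and so on. The undiscovered vertices always form a Poisson process of intensity at most $\lambda$. The clusters found are therefore dominated by a branching process of mean $\lambda\chi\int\psi_t$, which is subcritical for large $t$.

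(b), (c) Put $\alpha=d/\rho$ and $\xi_\alpha(x)=1-\exp(-|x|^{-\alpha})$, a dilation of $\varphi_\rho$. With $v=|x|^{-\alpha}$,
\[
\partial_\alpha\log\xi_\alpha=\frac{v\log v}{\alpha(\ee^v-1)}\le\frac1\alpha .
\]
So $\xi_\alpha/\alpha$ is non-increasing in $\alpha$. By \eqref{eq:site-bond}, $\alpha\lambda_c(\xi_\alpha)$ is non-decreasing, and hence continuous outside a countable set.

Choose $u=u_t\to\infty$ with $tf(u)=1$, and let $0<\delta<\min\{1,\alpha-d\}$. The function $f$ is regularly varying with index $-\alpha$. By Potter's bounds \cite[Theorem~1.5.6]{BGT}, there is $r_0$ such that, for large $t$ and $|ux|\ge r_0$,
\[
(1-\delta)\min_\pm|x|^{-\alpha\pm\delta}\le tf(ux)\le(1+\delta)\max_\pm|x|^{-\alpha\pm\delta}.
\]
On $|ux|<r_0$, both $p_t(ux)$ and $\xi_{\alpha\pm\delta}(x)$ tend to one uniformly. Put $q=(1-\delta)(\alpha-\delta)/(\alpha+\delta)$. Concavity of $1-\ee^{-v}$ and monotonicity of $\xi_\alpha/\alpha$ give, for large $t$,
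\begin{equation}\label{eq:potter}
q\,\xi_{\alpha+\delta}\le p_t(u\,\cdot)\le q^{-1}\xi_{\alpha-\delta}.
\end{equation}
Applying \eqref{eq:site-bond} and integrating \eqref{eq:potter}, we obtain
\[
q^2\lambda_c(\xi_{\alpha-\delta})\int\xi_{\alpha+\delta}\le m(t)\lambda_c(p_t)\le q^{-2}\lambda_c(\xi_{\alpha+\delta})\int\xi_{\alpha-\delta}.
\]
At a continuity point $\alpha$, both sides tend to $\lambda_c(\xi_\alpha)\int\xi_\alpha=\lambda_c(\varphi_\rho)$ as $\delta\downarrow0$. This proves (c). In case (b), $f$ is asymptotic to a multiple of $|x|^{-\alpha}$. Then \eqref{eq:potter} holds with $\xi_\alpha$ on both sides, and continuity is not needed.
\end{proof}

Percolation of the GRIG is symmetric in $\lambda$ and $\mu$ \cite[Lemma~1]{DM}. With $\theta=1$, the theorem therefore describes both ends of the critical curve in the $(\lambda,\mu)$-plane.

\section{Spatially local limits}\label{sec:spatial}

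In this last part, $\lambda$ is fixed while the group intensities $\mu_n$ and the kernels $h_n$ are arbitrary. Following \cite[Definition~4.1]{BDM}, graphs converge \emph{spatially locally} if, for every bounded Borel set $W$, the embedded graph induced on $V\cap W$ converges in total variation.

\subsection{Limiting models}

All graphs below have vertex set $V$. Unions are taken with conditionally independent edge sets.

\paragraph{Independent edges.} For $c\in[0,\infty]$, the graph $\mathrm{ER}(c)$ has independent edges of probability $1-\ee^{-c}$. In $\RCM(\lambda,\varphi)$, we allow any radial, non-increasing $\varphi:\R^d\to[0,1]$.

\paragraph{Intersection graphs.} Let $\nu$ be a measure on $(0,1]$ with $\int u^2\nu(\mathrm du)<\infty$. In $\mathrm{RIG}(\nu)$, the groups are the points $u$ of a Poisson process with intensity $\nu$, and each vertex joins $u$ with probability $u$. In $\mathrm{GRIG}(\mu,h)$, we allow any radial, non-increasing, square-integrable $h:\R^d\to[0,1]$.

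\paragraph{Visitor graphs.} Let $h$ be a kernel with support radius $R$, and let $R\le R'<\infty$. Let $\zeta:\R^d\to[0,\infty]$ be radial and non-increasing, infinite for $|x|<R'$ and finite for $|x|>R'$. Put $\zeta_0=\zeta\1_{\{|x|>R'\}}$. In the visitor graph $\mathrm{VG}(h,\zeta)$, all pairs at distance less than $R+R'$ are adjacent. In addition, each vertex $v$ visits the points $z$ of its own Poisson process of intensity $\zeta_0(z-v)\dd z$. At each visit, it becomes adjacent to every other vertex $v'$ independently with probability $h(v'-z)$.

\subsection{Classification}

\begin{theorem}[All spatially local limits]\label{thm:closure}
Every sequence of GRIGs with vertex intensity $\lambda$ has a spatially locally convergent subsequence. Every limit has one of the forms
\begin{enumerate}
\item[(i)] $\mathrm{RIG}(\nu)\cup\mathrm{ER}(c)$;
\item[(ii)] $\mathrm{GRIG}(\mu,h)\cup\mathrm{ER}(c)$;
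\item[(iii)] $\RCM(\lambda,\varphi)$;
\item[(iv)] $\mathrm{VG}(h,\zeta)\cup\RCM(\lambda,\varphi)$.
\end{enumerate}
Conversely, every graph in (i)--(iii), and every visitor graph, is such a limit.
\end{theorem}

\begin{proof}
\emph{Reduction to rates.} On finitely many prescribed vertices, each listed graph is a union of cliques produced by a Poisson process, with infinite rate for pairs that are surely adjacent. For a visit, the clique consists of the visitor and the vertices it meets; the latter are within distance $2R$ and are adjacent anyway. Let $\Lambda(S)$ be the rate of cliques containing $S$. If $F$ is a set of pairs of finite rate, then
\[
\Prob(\text{no pair of $F$ is an edge})=\exp\Bigl\{\sum_{\varnothing\ne F'\subseteq F}(-1)^{|F'|}\Lambda\Bigl(\bigcup_{e\in F'}e\Bigr)\Bigr\}.
\]
If some pair of $F$ has infinite rate, this probability is zero. These probabilities determine the law of the graph by inclusion--exclusion. It thus suffices to prove that $\Lambda_n(S)\to\Lambda(S)$, for almost all positions, whenever $S$ is a pair or a union of pairs of finite limiting rate. Dominated convergence over $V\cap W$ then gives convergence in total variation.

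By Helly's theorem, we pass to a subsequence with $\mu_n\to\mu\in[0,\infty]$ and with pointwise limits $h_n\to h$, $\mu_nh_n\to\zeta$ and $a_n\to a$. The last two may take infinite values. We take further subsequences when needed.

\emph{The case $\mu<\infty$.} For $|z|\ge|x|$, we have $h_n(z)h_n(z-x)\ge h_n(2z)^2$. Hence
\[
a_n(x)\ge2^{-d}\mu_n\bigl(\|h_n\|_2^2-|B_{2|x|}|\bigr).
\]
If $\mu_n\|h_n\|_2^2\to\infty$, the limit is therefore complete. Suppose that this quantity is bounded. If $\mu>0$, then $h\in L^2$ by Fatou's lemma. For $s=|S|\ge2$, we claim that
\begin{equation}\label{eq:shift}
\Lambda_n(S)-\mu_n\int h_n^s\longrightarrow\mu\int\prod_{i\in S}h(z-x_i)\dd z-\mu\int h^s,
\end{equation}
where the right side is read as zero if $\mu=0$. On a ball $B_L$, this is bounded convergence. Outside $B_L$, with $\varepsilon=\max_i|x_i|/L$, both integrands lie between $h_n((1+\varepsilon)z)^s$ and $h_n((1-\varepsilon)z)^s$. The contribution of that region is thus at most
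\[
\bigl((1-\varepsilon)^{-d}-(1+\varepsilon)^{-d}\bigr)\mu_n\int h_n^s=O(\varepsilon),
\]
and the same bound applies to the limit. This proves \eqref{eq:shift}.

If $\mu=0$, let $\pi$ be a weak limit, on $[0,1]$, of the images of $\mu_nh_n^2\dd z$ under $h_n$. Then $\Lambda_n(S)\to\int u^{s-2}\pi(\mathrm du)$. This is (i), with $c=\pi(\{0\})$ and $\nu=u^{-2}\pi$ on $(0,1]$. If $\mu>0$, then $h_n\le\min\{1,C|z|^{-d/2}\}$, so $\int h_n^s\to\int h^s$ for $s\ge3$. This is (ii), with $c=\lim\mu_n\|h_n\|_2^2-\mu\|h\|_2^2\ge0$.

\emph{The case $\mu=\infty$.} Let $R$ be the support radius of $h$, and let $R'\ge R$ be the radius of $\{\zeta=\infty\}$. Let $S$ be a union of pairs of finite limiting rate, with $|S|\ge3$.

Suppose that $R=0$, and let $2\delta$ be the least distance between points of $S$. Consider the groups whose nearest point of $S$ is $x_i$. Choose a pair $e\subseteq S$ of finite rate with $i\in e$. These groups lie at distance at least $\delta$ from the points of $S\setminus e$, so they contribute at most $h_n(\delta)\Lambda_n(e)\to0$. Thus $\Lambda_n(S)\to0$, and the limit is (iii) with $\varphi=1-\ee^{-a}$.

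Suppose that $R>0$. Fatou's lemma gives $a\ge\zeta*h$, which is infinite for $|x|<R+R'$. If $R'=\infty$, the limit is complete, so assume $R'<\infty$. Let $|x|>R+R'+2\delta$ for some $\delta>0$. The balls of radius $R+\delta$ about $0$ and $x$ are disjoint. On the first, $\mu_nh_n(z-x)\le\mu_nh_n(R'+\delta)$ is bounded, and the second is symmetric. Hence each ball contributes $h*\zeta_0(x)+o(1)$ to $a_n(x)$. Put $\hat h_n=\min\{h_n,h_n(R+\delta)\}$. Outside both balls, replacing $h_n$ by $\hat h_n$ changes nothing, while inside them it makes the contribution vanish in the limit. Therefore
\begin{equation}\label{eq:residual}
b(x):=a(x)-2\,h*\zeta_0(x)=\lim_n\mu_n\,\hat h_n*\hat h_n(x).
\end{equation}
In particular, $b$ is nonnegative and non-increasing on $|x|>R+R'$. Let $\varphi=1-\ee^{-b}$ there and $\varphi=1$ elsewhere. The rates of pairs then match (iv).

For almost all positions, we can choose $\delta$ so that the pairs making up $S$ are longer than $R+R'+2\delta$. Groups outside all balls $x_i+B_{R+\delta}$, $i\in S$, contribute at most $h_n(R+\delta)\Lambda_n(e)\to0$, where $e$ is one of these pairs. On the ball about $x_i$, the factor $\mu_nh_n(z-x_j)$ is bounded and $h(z-x_j)=0$, where $j$ is a partner of $i$. Bounded convergence gives
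\[
\Lambda_n(S)\longrightarrow\sum_{j\in S}\int\zeta_0(z-x_j)\prod_{l\in S\setminus\{j\}}h(z-x_l)\dd z .
\]
This is the rate of visits whose clique contains $S$. Indeed, the visitor must belong to $S$, because $S$ contains a pair longer than $2R$. The limit is (iv).

\emph{Converse.} The complete graph is included in (iii), so let $c<\infty$. The preceding computations identify the limits of the following sequences.

For (i), take $\mu_n=1/n$. Choose $h_n$ so that the image of $\mu_n\dd z$ under $h_n$, restricted to $(0,1]$, is the finite measure $\nu|_{[1/n,1]}+(cn^2+n)\delta_{1/n}$.

For (ii), take $\mu_n=\mu$ and $h_n=\max\{h,\eta_n\}\1_{B_n}$, where $\mu\eta_n^2|B_n|=c+1/n$. As $\int\min\{h,\eta_n\}^2\to0$, we get $\mu\|h_n\|_2^2\to\mu\|h\|_2^2+c$.

For (iii), put $a=-\log(1-\varphi)$ and $\mu_n=n^3$. Let $h_n$ equal one on the ball of volume $1/n$, equal $(2n^2)^{-1}\min\{a,\log n\}$ on the rest of $B_{\log n}$, and vanish elsewhere. For $x\neq0$, the rate $a_n(x)$ is the average of $\min\{a,\log n\}$ over a ball of volume $1/n$ about $x$, up to $O(n^{-1}\log^{d+2}n)$. So $a_n\to a$ almost everywhere, and $R=0$.

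For a visitor graph, take $\mu_n=n$ and $h_n=\max\bigl\{h,\ n^{-1}\min\{\zeta,n^{1/3}\}\1_{B_{\log n}}\bigr\}$. Eventually $\hat h_n\le n^{-2/3}\1_{B_{\log n}}$, so $b=0$ in \eqref{eq:residual}.
\end{proof}

\begin{remark}[The fourth family is needed]
A visitor graph with $\zeta_0\ne0$ belongs to none of (i)--(iii). It has pairs that are surely adjacent and pairs that are not, which excludes (i) and (ii). A single visit can create two long edges at one vertex. These edges are positively correlated, which excludes (iii). Thus, when the shape of the kernel varies, dependence can survive even though every vertex joins a diverging number of groups.
\end{remark}

\section{Conclusion and open directions}\label{sec:conclusion}

The effect of groups on subgraph densities and clustering is governed by the overdispersion $\Delta$, and their effect on percolation is bounded in terms of the mean group size $\gamma$. For a fixed reference kernel, both effects disappear under saturation. What remains is geometry, and whenever a limit exists it is described by the single index $\rho$.

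Three points are not settled here. First, Theorem~\ref{thm:curve} reduces the critical curve to that of the RCM for every kernel, but it does not identify the limiting critical mean degree in class $1$, where we expect the value one. It also leaves a countable set of exceptional classes, which we expect to be empty. A continuum version of M\"onch's truncation theorem for long-range percolation \cite{Monch} should remove that set. Second, we do not know whether convergence of the clustering coefficient alone, to a value strictly between $0$ and $C_{\rm RGG}$, forces regular variation. Third, Theorem~\ref{thm:closure} does not describe exactly which functions $\varphi$ can accompany a given visitor graph.

\end{document}
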